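# The sharp inertia threshold for the LWR limit of a degenerate second order traffic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzoleni, Radici and Riva obtained weak many-particle limits of a degenerate second order follow-the-leader model with $N$ vehicles and inertia $\varepsilon$, without identifying the nonlinear terms. For a strictly concave flux we find an explicit constant $\kappa_*$ such that the densities converge strongly to the Lighthill–Whitham–Richards (LWR) solution, for all data, whenever $\limsup N\varepsilon_N\le\kappa_*$. For constant drift this condition is also necessary. For the Greenshields law, $\kappa_*=27/8$. For fixed $\varepsilon$ we prove the conjectured closure of the moments. We also disprove the conjectured strong convergence of the density and the conjectured formula for the friction term.

## 1. Setting and results

### 1.1 The model

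Let $h=1/N$. Vehicles $x_0<\dots<x_N$ move during $[0,T]$. The leader $x_N$ is prescribed, and for $i<N$
$$\varepsilon\,\vartheta(\rho_i)\ddot x_i+\dot x_i=\vartheta(\rho_i)F(t,x_i),\qquad \rho_i=\frac{h}{x_{i+1}-x_i}.\tag{1.1}$$
This is the system for which the limit theorems of [MRR] are proved; their constant $\gamma$ is absorbed into $\varepsilon$ and $F$. We always assume their hypotheses:

- $\vartheta$ is continuous, positive on $[0,\bar\rho)$, zero on $[\bar\rho,\infty)$, and Lipschitz near $\bar\rho$.
- $F$ is continuous, positive, and Lipschitz in $x$ uniformly in $t$.
- $x_N\in C^1[0,T]$, $\dot x_N>0$ on $(0,T]$, and $\rho_i(0)\le\bar\rho$. The initial velocities are nonnegative.
- The initial velocities and $\dot x_N$ are bounded uniformly in $N$, and $x_0(0),x_N(T)$ lie in a fixed compact interval $I$.

By [MRR, Theorem 2.4 and Proposition 2.6], there are solutions in $C^1[0,T]\cap C^2(0,T]$ such that, on $(0,T]$,
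$$\rho_i<\bar\rho,\qquad 0<v_i:=\dot x_i\le v_{\max},$$
with $v_{\max}$ independent of $N$ and $\varepsilon$. We call a sequence of such solutions *admissible*.

On $[x_i,x_{i+1})$ put $\rho^N=\rho_i$ and $u^N=v_i$, and let $\tilde u^N$ interpolate $v_i,v_{i+1}$ affinely. Extend these functions by zero and set
$$e_1^N=\rho^Nu^N,\qquad e_2^N=\rho^Nu^N\tilde u^N,\qquad f(r)=r\vartheta(r).$$

### 1.2 Known results

The best results I know for (1.1) are Theorems 2.11 and 2.14 of [MRR]. Along a subsequence, $(\rho^N,e_1^N,e_2^N)$ converges weakly\* in $L^\infty$ to some $(\rho,e_1,e_2)$, and $e_1^N/\vartheta(\rho^N)$ converges to a finite measure $\lambda$. For fixed $\varepsilon$,
$$\partial_t\rho+\partial_xe_1=0,\qquad \varepsilon(\partial_te_1+\partial_xe_2)+\lambda=\rho F.\tag{1.2}$$
If $\varepsilon=\varepsilon_N\to0$, the first equation holds and $\lambda=\rho F$. The LWR relation $e_1=Ff(\rho)$ is not obtained. For fixed $\varepsilon$, [MRR, Remark 2.13] conjectures that:

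1. $e_k=\rho u^k$ for $k=1,2$, where $u$ is the weak limit of $u^N$;
2. $\rho^N$ converges strongly;
3. $\lambda$ has Lebesgue density $\mathbf 1_{\{\rho<\bar\rho\}}\,e_1/\vartheta(\rho)$.

For first order models, convergence to LWR is known [DR, HR, DS]. The recent second order limits [CGHS, CGM] concern models with a conserved Lagrangian marker. Two results treat other models with a reaction time. Forcadel and Salazar [FS] homogenize Bando's model in a monotone regime of large sensitivity. Firozaly [Fi] treats a delayed model for small delays, and gives a counterexample for a particular law with a larger delay. Both allow nonconcave laws, and both rely on a microscopic comparison principle.

### 1.3 New results

For the LWR limit we use one further assumption.

**(C)** $\vartheta\in C^1[0,\bar\rho]$, and $f$ is strictly concave on $[0,\bar\rho]$.

Define
$$\kappa_*=\Big(2\max_{[0,T]\times I}F\cdot\max_{0\le r\le\bar\rho}r^2\vartheta(r)|\vartheta'(r)|\Big)^{-1}.$$
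For $\vartheta(r)=(1-r)_+$ and $F=1$ this gives $\kappa_*=27/8$.

Suppose that $\rho^N(0)\overset{*}{\rightharpoonup}\rho^0$ and $x_N\to\bar x$ uniformly. Let $\Omega=\{0<t<T,\ x<\bar x(t)\}$. The *LWR solution* is $\rho=\partial_xM$, where $M$ is Lipschitz, $0\le\partial_xM\le\bar\rho$, and
$$\begin{gathered}\partial_tM+Ff(\partial_xM)=0\quad\text{in }\Omega\text{ in the viscosity sense},\\ M(0,x)=\int_{-\infty}^x\rho^0,\qquad M=0\text{ left of }I,\qquad M=1\text{ for }x\ge\bar x(t).\end{gathered}\tag{1.3}$$
There is at most one such $M$, by the standard comparison principle for uniformly continuous Hamiltonians with classically attained boundary values (see [BC]).

This formulation allows a slow leader to obstruct the traffic. If $F$ is constant and $\dot{\bar x}\ge F\vartheta(0)$, then $\rho$ is the Kruzhkov entropy solution of $\partial_t\rho+\partial_x(Ff(\rho))=0$ on the line, because the primitive of that solution satisfies (1.3) [KR].

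**Theorem 1 (convergence).** *Assume (C) and $\limsup N\varepsilon_N\le\kappa_*$. Take any admissible sequence with $\rho^N(0)\overset{*}{\rightharpoonup}\rho^0$ and $x_N\to\bar x$ uniformly. Then the LWR solution $\rho$ exists, and the whole sequence satisfies*
$$\rho^N\to\rho,\qquad e_1^N\to Ff(\rho)\qquad\text{in }L^q((0,T)\times\mathbb R),\quad 1\le q<\infty.$$

Vacuum, full congestion, oscillating data and arbitrary bounded nonnegative initial velocities are all allowed.

**Theorem 2 (sharpness).** *Assume (C), let $F$ be constant, and let $\varepsilon_N\to0$ with $N\varepsilon_N\to\kappa\in(\kappa_*,\infty]$.*

*(a) Some admissible sequence has the limit $\rho=p^{-1}\mathbf 1_{\{ct<x<ct+p\}}$ with $0<c<F\vartheta(1/p)$. This limit is not even a weak solution of the LWR equation in $\Omega$.*

*(b) Suppose also that $\kappa<\infty$, and that $f$ is smooth with $f''<0$ on $(0,\bar\rho)$. Then there are $p>1/\bar\rho$, constants $c_1,t_1>0$ and an admissible sequence such that, with $\bar v=F\vartheta(1/p)$,*
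$$\max_i\big(|\rho_i(0)-1/p|+|v_i(0)-\bar v|\big)=O(1/N),\qquad \dot x_N\equiv\bar v,$$
*and yet $\limsup_N\,(x_0(t)-x_0(0))\le(\bar v-c_1)t$ for $0\le t\le t_1$.*

In (b) the LWR solution is a rigid translation at speed $\bar v$, so convergence fails even for almost exact equilibrium data. Applying (a) along a subsequence gives the following characterization.

**Corollary.** *Assume (C), let $F$ be constant, and let $\varepsilon_N\to0$. Convergence to the LWR solution holds for all admissible convergent data if and only if $\limsup N\varepsilon_N\le\kappa_*$.*

**Theorem 3 (fixed inertia).** *Fix $\varepsilon>0$.*

*(a) Under the hypotheses of [MRR] alone, take any subsequence giving (1.2). Put $u=e_1/\rho$ where $\rho>0$, and $u=0$ elsewhere. Then $u^N\to u$ almost everywhere on $\{\rho>0\}$, and*
$$e_1=\rho u,\qquad e_2=\rho u^2,\qquad u=0\ \text{ a.e. on }\{\rho=\bar\rho\},\qquad \lambda\ge j(\rho)\,u\,\mathbf 1_{\{\rho<\bar\rho\}}.$$
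*Here $j$ is the convex envelope of $r/\vartheta(r)$ on $[0,\bar\rho)$.*

*(b) Assume (C) and $F=1$, and let $p>1/\bar\rho$. There is an admissible sequence with $\rho_i(0)=1/p$ and $v_i(0)=\vartheta(1/p)+O(N^{-1/2})$ for all $i$, with the following properties. Every limit density equals $1/p$ on its support. No subsequence of $\rho^N$ converges strongly. Every limit $\lambda$ is absolutely continuous and satisfies $\lambda\ge e_1/\vartheta(\rho)+c_1\rho$ for some $c_1>0$.*

Thus conjecture 1 is true, and conjectures 2 and 3 are false. I do not treat nonconcave fluxes in Theorem 1 or variable $F$ in Theorem 2, and I do not determine $\lambda$ completely for fixed $\varepsilon$.

The main new tool is an exact microscopic entropy identity (Lemma 5), whose dissipation is nonnegative all the way up to $\kappa_*$. It replaces the microscopic comparison principle. The idea that a single entropy suffices for a strictly convex or concave flux is due to Panov [P] and De Lellis, Otto and Westdickenberg [DOW]. Inequality (4.4) below is the Lagrangian form of the algebraic fact behind their results.

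### 1.4 Notation

Put $\ell=1/\bar\rho$, $y_i=1/\rho_i$ and $V(y)=\vartheta(1/y)=yf(1/y)$. Under (C), $V$ is $C^1$ and strictly concave on $[\ell,\infty)$. Moreover $V(\ell)=0$, $V(\infty)=\vartheta(0)$, and $V'$ is positive, bounded and tends to $0$ at infinity. In these terms
$$\kappa_*^{-1}=2\max F\cdot\max VV'.$$

The functions $M^N(t,x)=\int_{-\infty}^x\rho^N$ satisfy $M^N(t,x_i(t))=ih$ and $\partial_tM^N=-\rho^N\tilde u^N$, so they are equi-Lipschitz. Along any subsequence as in §1.2 they converge uniformly to a function $M$. By the continuity equation, $\partial_xM=\rho$ and $\partial_tM=-e_1$.

## 2. An inequality valid whenever $\varepsilon_N\to0$

**Lemma 4.** *Assume (C) and $\varepsilon_N\to0$. Every limit satisfies $e_1\le Ff(\rho)$, and $M$ is a viscosity supersolution of the equation in (1.3). If $e_1=Ff(\rho)$ a.e., then $\rho^N$ and $e_1^N$ converge strongly in every $L^q$, $q<\infty$.*

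*Proof.* Write $F_i=F(t,x_i)$ and $\vartheta_i=\vartheta(\rho_i)$. Equation (1.1) gives
$$F_i(F_i\vartheta_i-v_i)=\frac{(F_i\vartheta_i-v_i)^2}{\vartheta_i}+\varepsilon v_i\dot v_i.\tag{2.1}$$
Multiply by $h\varphi(t,x_i)$, where $0\le\varphi\in C^1([0,T]\times\mathbb R)$, then sum over $i$ and integrate in time. The last term contributes $O(\varepsilon_N)$ after an integration by parts.

Next use $\vartheta_i\le\vartheta(0)$. Replacing $\varphi$ and $F$ at $x_i$ by their values across the cell $[x_i,x_{i+1})$ costs $O(h)$, since each cell has mass $h$ and the total length is bounded. Hence
$$\iint\varphi F\big(Ff(\rho^N)-e_1^N\big)\ge\frac1{\vartheta(0)}\iint\varphi\rho^N\big(F\vartheta(\rho^N)-u^N\big)^2-C(\varepsilon_N+h).\tag{2.2}$$
If $\bar f$ is any weak\* limit point of $f(\rho^N)$, then (2.2) and concavity give $e_1\le F\bar f\le Ff(\rho)$.

Thus $\partial_tM+Ff(\partial_xM)\ge0$ a.e. By Jensen's inequality and continuity of $F$, mollifications of $M$ satisfy this inequality up to a locally uniform $o(1)$. So $M$ is a viscosity supersolution.

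If $e_1=Ff(\rho)$, then $\bar f=f(\rho)$, and therefore
$$\iint\big[f(\rho)+f'(\rho)(\rho^N-\rho)-f(\rho^N)\big]\to0.$$
By strict concavity, $\rho^N\to\rho$ in measure. Then (2.2) with $\varphi=1$ gives $e_1^N-Ff(\rho^N)\to0$ in $L^2$. The uniform bounds and common compact support give convergence in every $L^q$. ∎

## 3. An exact entropy

Assume (C). Fix $F_0>0$ and $p>\ell$, and use the fast time $s=t/h$. For one vehicle write $y=y_i$, $v=v_i$, $v_+=v_{i+1}$, and set
$$W=F_0V,\quad w=W(y),\quad \bar v=W(p),\quad k=\frac{N\varepsilon}{F_0},\quad \sigma=\frac{F(t,x_i)}{F_0}-1,\quad \tau=2kW(y)W'(y).$$
The equations become
$$\frac{dy}{ds}=v_+-v,\qquad k\frac{dv}{ds}=\frac{w-v}{w}+\sigma,\qquad k\frac{dw}{ds}=\frac{\tau}{2w}(v_+-v).\tag{3.1}$$
Let $a=\sqrt v$, $b=\sqrt{v_+}$ and $z=\sqrt w$. Define the nonnegative functions
$$G(v)=\frac{(\sqrt v-\sqrt{\bar v})^2}{\sqrt{\bar v}},\qquad P(y)=\int_p^yG'(W(r))\,dr,\qquad K=\tfrac23(a-z)^2(a+2z),$$
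and put $S=P(y)+kK$. Since $G'(v)=\bar v^{-1/2}-v^{-1/2}$ and $W'(\ell)>0$, the function $P$ is continuous up to $y=\ell$.

**Lemma 5.** *Along (3.1),*
$$\frac{dS}{ds}=G(v_+)-G(v)-\tau D_1-(1-\tau)D_0+\sigma\frac{v-w}{a},$$
*where*
$$D_1=\frac{(z^2-ab)^2}{az^2},\qquad D_0=\frac{(b-z)^2}{z}+\frac{(a-z)^2(a^2+az+z^2)}{az^2}.$$

*Proof.* We have $\partial_vK=(v-w)/a$ and $\partial_wK=2(z-a)$. Therefore
$$G(v_+)-G(v)-\frac{dS}{ds}+\sigma\frac{v-w}a=2(a-b)+(b^2-a^2)\Big(\frac{1-\tau}z+\frac{\tau a}{z^2}\Big)+\frac{(z^2-a^2)^2}{az^2}.$$
The right side is affine in $\tau$. At $\tau=1$ it equals $z^2/a-2b+ab^2/z^2=D_1$. At $\tau=0$ it equals
$$\frac{(b-z)^2-(a-z)^2}{z}+\frac{(a-z)^2(a+z)^2}{az^2}=D_0.\qquad∎$$

At $\tau=1$ the dissipation can vanish away from equilibrium. A small corrector repairs this. Put
$$S_\nu=S+\nu k(v^2-w^2),\quad \Delta=(a-z)^2+(b-z)^2,\quad \hat\tau=\min\{\tau,1\},\quad w_\infty=W(\infty).$$

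**Lemma 6.** *Suppose $k\le\bar k$, $|\sigma|\le\nu^2$ and $\tau\le1+\nu^2$. For all sufficiently small $\nu>0$,*
$$\frac{dS_\nu}{ds}\le G(v_+)-G(v)-\mathcal D,$$
*where*
$$\mathcal D=B_\nu+\frac\nu4\Delta-C_0\nu^{3/2},\qquad B_\nu=(1-C_0\sqrt\nu)(1-\hat\tau)\frac{(b-z)^2}{\sqrt{w_\infty}}\ge0.$$
*The constant $C_0$ and the smallness required of $\nu$ depend only on $W,\bar k,v_{\max}$.*

*Proof.* Let $D=\hat\tau D_1+(1-\hat\tau)D_0$, and recall that $a,b,z$ are bounded above.

Both $D_0$ and $D_1$ are at least $w/a-C$. Hence $|v-w|/a\le D+C$. If $\tau>1$, then $w\ge1/C$, so $D_0\le C(1+1/a)\le C(1+D)$. In all cases Lemma 5 gives
$$\frac{dS}{ds}\le G(v_+)-G(v)-(1-C\nu^2)D+C\nu^2.\tag{3.2}$$

Next, $\Delta\le CD_0$ and $(w-ab)^2\le C\min\{D_1,\Delta\}$. Consequently
$$|w-ab|+(1-\hat\tau)|b^2-a^2|\le C\sqrt D.$$
Since $\sqrt{ab}$ lies between $a$ and $b$, and $(z-\sqrt{ab})^2\le|w-ab|$, we also have $\Delta\le4(a-b)^2+4|w-ab|$. Using (3.1) and $v(w-v)/w\le w-v$, we get
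$$\begin{aligned}k\frac d{ds}(v^2-w^2)&\le2(w-v)-\hat\tau(b^2-a^2)+C\nu^2\\&=-(a-b)^2+2(w-ab)+(1-\hat\tau)(b^2-a^2)+C\nu^2\\&\le-\tfrac14\Delta+C\sqrt D+C\nu^2.\end{aligned}$$
Multiply by $\nu$ and add (3.2). To finish, use $C\nu\sqrt D\le\sqrt\nu D+C'\nu^{3/2}$ and $D\ge(1-\hat\tau)(b-z)^2/\sqrt{w_\infty}$. ∎

## 4. Proof of Theorem 1

It suffices to show that every subsequential limit $M$ is a viscosity subsolution in $\Omega$. Indeed, by Lemma 4 it is then the unique solution of (1.3), the initial and boundary values being inherited from $M^N$. A Lipschitz viscosity solution satisfies its equation a.e., and $\rho=e_1=0$ a.e. outside $\Omega$. Hence $e_1=Ff(\rho)$, and Lemma 4 gives strong convergence.

Let $\phi\in C^1$, and let $M-\phi$ have a strict local maximum, equal to $0$, at $(t_*,x_*)\in\Omega$. At this point $\phi_t\le0$ and $0\le\phi_x\le\bar\rho$. If $\phi_x\in\{0,\bar\rho\}$, the required inequality $\phi_t+Ff(\phi_x)\le0$ holds. Otherwise put
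$$p=1/\phi_x(t_*,x_*),\qquad c=-p\,\phi_t(t_*,x_*),\qquad F_0=F(t_*,x_*),$$
and use the notation of §3. We must show $c\ge\bar v$. **Suppose that $c<\bar v$.**

Since $\phi_x>0$, we have $M(t_*,x)<M(t_*,x_*)$ for $x<x_*$. So there are indices $i_N$ with
$$x_{i_N}(t_*)\to x_*.\tag{4.1}$$
In particular $x_*\in I$. Thus $\tau\le N\varepsilon_N/\kappa_*\le1+o(1)$, and $k$ is bounded by some $\bar k$.

Set
$$\mu=\nu^{5/4},\qquad m(y)=\min\{1,\ \mu((1+\nu^2)y-p)\}.$$
In Steps 1 and 2 we choose $\delta>0$ and then $\nu>0$ so that, for large $N$, every vehicle in a fixed neighbourhood of $(t_*,x_*)$ satisfies
$$\mathcal R:=m(y)G(v_+)-\mathcal D-\mu(S_\nu+\delta)(v-c-\nu^2)\le0.\tag{4.2}$$

**Step 1: large gaps.** The function $G$ is strictly convex, $G(\bar v)=0$, and $c<\bar v<w_\infty$. We can therefore fix $A$ with
$$0<G(w_\infty)<A<G'(w_\infty)(w_\infty-c).$$
As $y\to\infty$, we have $\tau\to0$, $w\to w_\infty$ and $S_\nu/y\to G'(w_\infty)$, uniformly in the other variables. Also,
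$$G(v_+)-\frac{(b-\sqrt{w_\infty})^2}{\sqrt{w_\infty}}=G(w_\infty)+G'(w_\infty)(v_+-w_\infty).$$
Hence there are $\iota\in(0,w_\infty-c)$ and $L>p$ such that, for $y\ge L$ and all small $\nu$,
$$\begin{aligned}v_+\le w_\infty+\iota&\ \Longrightarrow\ G(v_+)-B_\nu\le A,\\ v\ge w_\infty-\iota&\ \Longrightarrow\ S_\nu(v-c-\nu^2)\ge A(1+\nu^2)y.\end{aligned}\tag{4.3}$$

We now check the two velocity conditions. By variation of constants in (1.1), $v_i(t)$ is a weighted average of $v_i(t-Rh)$ and of the values of $F_iV(y_i)$ on $[t-Rh,t]$. The weight of $v_i(t-Rh)$ is at most $e^{-R/(\bar kw_\infty)}$. During this interval $y_i$ changes by at most $Rv_{\max}$.

Choose $R$ large, then enlarge $L$, and take a small open neighbourhood $Q_0\Subset\Omega$ of $(t_*,x_*)$. For large $N$ the leader is outside $Q_0$, and every vehicle in $Q_0$ satisfies
$$v_i\le w_\infty+\iota,\qquad\text{and}\qquad v_i\ge w_\infty-\iota\ \text{ if }y_i\ge L.$$

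Consider a vehicle in a fixed compact subset of $Q_0$, and any $\delta>0$. If $L\le y\le\nu^{-2}$, the vehicle ahead is also in $Q_0$ for large $N$. Since $0\le m\le1$ and $B_\nu\ge0$, (4.3) gives
$$\mathcal R\le mA+C_0\nu^{3/2}-\mu A(1+\nu^2)y\le-Ap\,\nu^{5/4}+C_0\nu^{3/2}.$$
If $y>\nu^{-2}\ge L$, the second line of (4.3) alone gives $\mathcal R\le C-A\nu^{-3/4}$. Both bounds are negative for small $\nu$.

**Step 2: bounded gaps.** The function $G'\circ W$ increases and $W'$ decreases. Chebyshev's integral inequality on the interval between $p$ and $y$ gives
$$(y-p)\,G(W(y))\le P(y)\,(W(y)-\bar v).\tag{4.4}$$
Let $J=(y-p)G(v_+)-(S+\delta)(v-c)$. If $\Delta=0$, then $v=v_+=w$ and $S=P$, so
$$J\le-P(y)(\bar v-c)-\delta(W(y)-c).$$
On the compact set $\{W\le c\}$, the function $P$ has a positive lower bound. We can therefore fix $\delta>0$ making the right side negative on all of $[\ell,L]$.

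Both $J$ and $\Delta$ are continuous in $(y,v,v_+,k)\in[\ell,L]\times[0,v_{\max}]^2\times[0,\bar k]$. By compactness, $J\le-\delta_1+C_1\Delta$ there, for some $\delta_1,C_1>0$. For $y\le L$ we obtain
$$\mathcal R\le\mu(J+C\nu)-\frac\nu4\Delta+C_0\nu^{3/2}\le-\delta_1\nu^{5/4}+C\nu^{3/2}+\Big(C_1\nu^{5/4}-\frac\nu4\Big)\Delta.$$
This is negative for small $\nu$. Fix $\nu$ so small that (4.2) holds in all cases and $S_\nu+\delta\ge\delta/2$.

**Step 3: a weighted entropy.** Take a closed square $Q\subset Q_0$ centred at $(t_*,x_*)$. Choose it so small that $M<\phi$ on $Q$ except at the centre and, throughout $Q$,
$$|F/F_0-1|\le\nu^2,\qquad p\phi_x\le1+\nu^2,\qquad p(\phi_t+v\phi_x)\ge v-c-\nu^2\quad(0\le v\le v_{\max}).$$
Let $Q'$ be the concentric open square of half the size. There is $\eta>0$ such that $M^N-\phi<-\eta$ on $Q\setminus Q'$ for large $N$.

Put $\theta_N=e^{-\mu p\eta N}$. For vehicles in $Q$ define
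$$\chi_i=\exp\big(\mu pN\,[\,ih-\phi(t,x_i(t))\,]\big),\qquad \omega_i=(\chi_i-\theta_N)_+.$$
Set $\omega_i=0$ for all other vehicles, including the leader. Since $ih=M^N(t,x_i)$, the weight $\omega_i$ vanishes unless vehicle $i$ is in $Q'$. In particular it is Lipschitz in time. Where $\omega_i>0$,
$$\frac{d\omega_i}{ds}\le-\mu(v_i-c-\nu^2)\chi_i,\qquad \omega_i-\omega_{i+1}\le m(y_i)\chi_i.\tag{4.5}$$
The first inequality follows by differentiation. For the second, if vehicle $i+1$ is in $Q$, use $\omega_i-\omega_{i+1}\le\chi_i-\chi_{i+1}$ and $1-e^{-X}\le\min\{1,X\}$. Otherwise $y_i$ is at least a fixed positive multiple of $N$, so $m(y_i)=1$ for large $N$.

Let $E=\sum_{i<N}(S_{\nu,i}+\delta)\omega_i$. Apply Lemma 6 and sum by parts, using $G\ge0$ and $\omega_N=0$. Then (4.5) and (4.2) give, for almost every time,
$$\begin{aligned}\frac{dE}{ds}&\le\sum_{i<N}\Big[G(v_{i+1})(\omega_i-\omega_{i+1})-\mathcal D_i\omega_i+(S_{\nu,i}+\delta)\frac{d\omega_i}{ds}\Big]\\&\le\sum_{\omega_i>0}\big(\chi_i\mathcal R_i+\theta_N\mathcal D_i\big)\le CN\theta_N.\end{aligned}$$
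The last step uses that $\mathcal D$ is bounded. Since $E=0$ at the initial time of $Q$, we get $E(t_*)\le CN^2e^{-\mu p\eta N}$.

On the other hand, (4.1) and the uniform convergence of $M^N$ give $\chi_{i_N}(t_*)=e^{o(N)}$. Hence $E(t_*)\ge\frac\delta2(e^{o(N)}-\theta_N)$. The two bounds contradict each other for large $N$. Thus $c\ge\bar v$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Replacing $(\vartheta,\varepsilon)$ by $(F\vartheta,\varepsilon/F)$, we may assume $F=1$. Write $V_j$ for the $j$-th derivative of $V$ at the reference spacing.

Both constructions use periodic waves. For such waves in Bando's model, see [GSW, IM].

### 5.1 Part (a)

Let $\beta_N=(N\varepsilon_N)^{-1/2}$, so that $\beta_N\to\beta_0=\kappa^{-1/2}\ge0$. Choose $p$ maximizing $VV'$. Then $\beta_0^2<2V_0V_1$.

For a $2\pi$-periodic function $U$, write $\nabla_\alpha U=U(\cdot+\alpha)-U$. The trajectories
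$$x_i(t)=ct+pih+h\,U\big(\omega t/\sqrt{\varepsilon_Nh}+i\alpha\big),\qquad 0\le i\le N,\tag{5.1}$$
solve (1.1) provided that, with $\beta=\beta_N$,
$$c+\beta\omega U'=V(p+\nabla_\alpha U)\,(1-\omega^2U'').\tag{5.2}$$

We solve (5.2) for all $\beta$ near $\beta_0$, using the usual amplitude scaling of bifurcation theory. Write $U=A\Phi$ and $c=V_0+Ad$. Here $\Phi=\cos+\Xi$, and $\Xi\in C^2_{\rm per}$ has no Fourier modes $0,\pm1$. After division by $A$, (5.2) becomes
$$d+\beta\omega\Phi'+\omega^2V(p+A\nabla_\alpha\Phi)\Phi''-\int_0^{\nabla_\alpha\Phi}V'(p+Ar)\,dr=0.\tag{5.3}$$
The left side maps into $C^0_{\rm per}$. It and its derivative in $(d,\omega,\alpha,\Xi)$ are continuous in all variables, including at $A=0$. At $A=0$ it equals $d+\mathcal L\Phi$, where $\mathcal L$ has Fourier symbol
$$L_n=\mathrm i\beta\omega n-V_0\omega^2n^2-V_1(e^{\mathrm in\alpha}-1).$$

Define $\alpha_0\in(0,\pi]$ and $\omega_0>0$ by
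$$\beta_0^2=V_0V_1(1+\cos\alpha_0),\qquad V_0\omega_0^2=V_1(1-\cos\alpha_0).$$
Then $\beta_0\omega_0=V_1\sin\alpha_0$, so $L_{\pm1}=0$. At these parameter values,
$$\det\frac{\partial(\operatorname{Re}L_1,\operatorname{Im}L_1)}{\partial(\omega,\alpha)}=V_0V_1\omega_0(\cos\alpha_0-1)\ne0,$$
$$\operatorname{Re}L_n=2V_1\Big(\sin^2\frac{n\alpha_0}2-n^2\sin^2\frac{\alpha_0}2\Big)<0\qquad(|n|\ge2).$$
On the modes $|n|\ge2$, the operator $\mathcal L$ is an injective compact perturbation of the isomorphism $V_0\omega_0^2\partial^2$. It is therefore an isomorphism. The variable $d$ controls mode $0$, and $(\omega,\alpha)$ control modes $\pm1$.

The implicit function theorem at $(d,\omega,\alpha,\Xi)=(0,\omega_0,\alpha_0,0)$ now gives solutions of (5.3), depending continuously on $(A,\beta)$ near $(0,\beta_0)$.

Fix a small $A>0$. For large $N$, (5.1) is admissible. Its limit is $\rho=p^{-1}\mathbf 1_{\{ct<x<ct+p\}}$, where $c>0$ is the speed at $\beta=\beta_0$.

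For this limiting profile put $v=c+\beta_0\omega U'$ and $w=V(p+\nabla_\alpha U)$. Equation (5.2) gives
$$w-v=\omega^2wU''=\omega^4w(U'')^2+\omega^2vU''.$$
The last term has mean zero over a period, and $U''\not\equiv0$. Taking means and using Jensen's inequality gives $c<\langle w\rangle\le V(p)$. The Rankine–Hugoniot condition at $x=ct$ would require $c=V(p)$. ∎

### 5.2 Part (b)

Consider a ring of $n$ vehicles in fast time:
$$\xi_j'=V(\xi_{j+1}-\xi_j)(1-\kappa\xi_j''),\qquad \xi_{j+n}=\xi_j+np.\tag{5.4}$$
We regard it as a system for the velocities and gaps, with the mean gap $p$ and $\kappa$ as parameters. Let $\alpha=2\pi/n$ and $\zeta=e^{\mathrm i\alpha}$.

**Step 1: a Hopf point.** At uniform flow, the mean velocity has eigenvalue $-1/(\kappa V_0)$. The Fourier mode $m=1,\dots,n-1$ has characteristic polynomial
$$\Pi_m(\Lambda)=\kappa V_0\Lambda^2+\Lambda-V_1(\zeta^m-1).$$
By the quadratic formula, one root has negative real part. The real part of the other has the sign of $\kappa V_0V_1(1+\cos m\alpha)-1$.

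Since $\kappa>\kappa_*$, the set $\{p:\kappa V(p)V'(p)(1+\cos\alpha)>1\}$ is nonempty for large $n$. Let $p_0$ be its infimum. It lies in the compact set $\{2\kappa VV'\ge1\}\subset(\ell,\infty)$, which does not depend on $n$. On this set $V''(p)=p^{-3}f''(1/p)$ is negative and bounded away from zero.

At $p_0$, the modes $\pm1$ have simple eigenvalues $\pm\mathrm i\omega$, where
$$\omega=V_1\sin\alpha,\qquad \kappa V_0\omega^2=V_1(1-\cos\alpha).$$
All other eigenvalues have negative real part.

We apply the parameter-dependent centre manifold and Hopf normal form theorems [K, Chapters 3 and 5]. For nearby parameters they give a two-dimensional locally invariant manifold through the uniform flow. It has a complex coordinate $Z$ in which
$$Z'=\Lambda Z+lZ|Z|^2+O(|Z|^4).\tag{5.5}$$
The eigenvalue $\Lambda$ and the coefficient $l$ are continuous in the parameters, and the remainder is uniform.

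**Step 2: $\operatorname{Re}l<0$ for large $n$.** Work at $p=p_0$. Write $\xi_j=pj+\bar\xi+u_j$ with $\sum u_j=0$, and put $\nabla u_j=u_{j+1}-u_j$. Quadratic interactions of the modes $\pm1$ force only the modes $0,\pm2$. On the centre manifold we therefore have
$$u_j=2\operatorname{Re}(Z\zeta^j+BZ^2\zeta^{2j})+O(|Z|^3),\qquad \bar\xi'=V_0+\text{const}\,|Z|^2+O(|Z|^3).$$
In particular $\bar\xi''=O(|Z|^3)$. Up to terms independent of $j$ and terms of order four, (5.4) reads
$$\kappa V_0u''+u'-V_1\nabla u=\frac{V_2}2(\nabla u)^2-\kappa V_1(\nabla u)u''+\frac{V_3}6(\nabla u)^3-\frac{\kappa V_2}2(\nabla u)^2u''.$$

Set $q=\zeta-1$ and $H=V_1^2/V_0$. Direct substitution gives
$$\kappa V_1\omega^2=\tfrac12H|q|^2,\qquad \Pi_2(2\mathrm i\omega)=V_1q|q|^2,\qquad \Pi_1'(\mathrm i\omega)=1+2\mathrm i\tan\tfrac\alpha2.$$
Comparing coefficients of $Z^2\zeta^{2j}$ yields
$$\Pi_2(2\mathrm i\omega)B=\tfrac12V_2q^2+\tfrac12H|q|^2q,\qquad\text{so}\qquad B=\frac{V_2/\bar q+H}{2V_1}.$$
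Comparing coefficients of $Z|Z|^2\zeta^j$ yields
$$\Pi_1'(\mathrm i\omega)\,l=B\Big[V_2(\zeta^2-1)\bar q+\tfrac12H|q|^2(\zeta^2-1+4\bar q)\Big]+O(\alpha^3).$$
The $O(\alpha^3)$ comes from the two cubic terms. The cubic part of $u$ contributes nothing because $\Pi_1(\mathrm i\omega)=0$.

The bracket equals $|q|^2[V_2(\zeta+1)+\frac12H\bar q(4-\zeta-\zeta^2)]$, and $(\zeta+1)/\bar q=\mathrm i\zeta\cot\frac\alpha2$. Thus
$$\big(1+2\mathrm i\tan\tfrac\alpha2\big)\,l=\frac{|q|^2}{2V_1}\Big(\mathrm i\zeta V_2^2\cot\tfrac\alpha2+3V_2H+O(\alpha)\Big).$$
Finally, $\operatorname{Re}\big[\mathrm i\zeta\cot\frac\alpha2\,(1-2\mathrm i\tan\frac\alpha2)\big]=\cos\alpha-1$. Hence
$$\operatorname{Re}l=\frac{|q|^2}{2V_1}\big(3V_2H+O(\alpha)\big),$$
which is negative for large $n$. Fix such an $n$.

**Step 3: a persistent loss of speed.** Fix a small $r_2>0$ such that, at the Hopf point, $|Z|$ strictly decreases on $|Z|=r_2$. Choose $p$ so near $p_0$ that this persists, and such that $\operatorname{Re}\Lambda>0$. Then $|Z|$ grows exponentially on some punctured disc $0<|Z|\le r_1<r_2$. Both properties hold uniformly when $\kappa$ is replaced by $\kappa_N=N\varepsilon_N$ with $N$ large.

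For the parameter $\kappa_N$, start at $Z=1/N$. After a time $O(\log N)$ the solution remains in $r_1\le|Z|\le r_2$. There the gap vector stays a fixed distance from $(p,\dots,p)$. By strict concavity,
$$\frac1n\sum_jV(y_j)\le V(p)-c_1$$
for some $c_1>0$. Identity (2.1) gives $v_j\le V(y_j)-\kappa_Nv_jv_j'$. Average over $j$ and integrate. Since $\xi_0-\bar\xi$ is bounded,
$$\xi_0(s)-\xi_0(0)\le(V(p)-c_1)s+O(\log N).$$
The trajectories $x_i(t)=h\xi_i(t/h)$ have all the required properties, except that their leader does not move at constant speed.

**Step 4: replacing the leader.** Let $(\tilde y_i,\tilde v_i)$ be an admissible solution with the same initial data for the followers and with leader speed $V(p)$. Fix $\eta>0$ such that the ring gaps stay above $\ell+2\eta$. Put
$$d_i=\min\{\eta,\ |y_i-\tilde y_i|+|v_i-\tilde v_i|\}\quad(i<N),\qquad d_N=\eta.$$
Where $d_i<\eta$, both states of vehicle $i$ lie in a region where the vector field is uniformly Lipschitz. Also $|v_{i+1}-\tilde v_{i+1}|\le Cd_{i+1}$, because velocities are bounded. Hence $d_i'\le C(d_i+d_{i+1})$ a.e.

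Gronwall's inequality applied to $\sum_{i<N}e^{-i}d_i$ gives $d_0(s)\le Ce^{C's-N}$. For $t\le t_1:=\min\{T,1/(2C')\}$, the change of leader therefore alters $x_0$ by an exponentially small amount. ∎

## 6. Proof of Theorem 3

### 6.1 Part (a)

By (1.1), every follower satisfies
$$\ddot x_i\le\varepsilon^{-1}\max_{[0,T]\times I}F.\tag{6.1}$$
Let $M$ be differentiable at $(t,x)$, with $0<t<T$ and $\partial_xM(t,x)>0$. Every one-sided neighbourhood of $x$ has positive mass at time $t$. Hence the cell $[x_i(t),x_{i+1}(t))$ containing $x$ shrinks to $x$, and $i+1<N$ for large $N$.

Let $Y_N$ be either of its two endpoint trajectories, and let $Y$ be any uniform subsequential limit. Then $Y$ is Lipschitz, $Y(t)=x$, and $M(\cdot,Y(\cdot))$ is constant. Since $M$ is differentiable at $(t,x)$ and $\partial_xM>0$ there, $Y$ is differentiable at $t$, with
$$\dot Y(t)=-\frac{\partial_tM(t,x)}{\partial_xM(t,x)}.$$
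By (6.1), the $Y_N$ become concave after subtracting a fixed quadratic. Derivatives of convergent concave functions converge wherever the limit is differentiable. So $\dot Y_N(t)\to\dot Y(t)$, and this value does not depend on the subsequence.

We have shown that $u^N\to u$ and $\tilde u^N\to u$ a.e. on $\{\rho>0\}$. On $\{\rho=0\}$, weak convergence and nonnegativity give $\rho^N\to0$ in $L^1$. Therefore
$$\rho^N\big(|u^N-u|+|\tilde u^N-u|\big)\to0\quad\text{in }L^1,\tag{6.2}$$
which gives $e_1=\rho u$ and $e_2=\rho u^2$.

Let $L(r)=Ar+B$ be an affine minorant of $r/\vartheta(r)$ on $[0,\bar\rho)$. Then $B\le0$, so $L(r)_+\le|A|r$, and
$$\frac{e_1^N}{\vartheta(\rho^N)}\ge L(\rho^N)_+\,u^N\ge L(\rho^N)u-|A|\rho^N|u^N-u|.$$
By (6.2), $\lambda\ge L(\rho)u$. The supremum of a suitable countable family of such minorants is $j$ on $[0,\bar\rho)$ and $+\infty$ at $\bar\rho$. Since $\lambda$ is finite, the remaining assertions follow. ∎

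### 6.2 Part (b)

Let $g=1/V$ and $\beta=(N\varepsilon)^{-1/2}$. We seek a solution in which the even vehicles have gap $y_i=p+r$ and velocity $\bar u-\beta q/2$, while the odd vehicles have gap $p-r$ and velocity $\bar u+\beta q/2$. The leader is given the velocity corresponding to its parity. Put
$$\bar g(r)=\frac{g(p+r)+g(p-r)}2,\qquad \Psi(r)=\int_0^r\big(g(p-x)-g(p+x)\big)\,dx.$$
System (1.1) reduces to
$$\sqrt{\varepsilon h}\,\dot r=q,\qquad \sqrt{\varepsilon h}\,\dot q=-\bar u\Psi'(r)-\beta\bar g(r)q,\qquad \varepsilon\dot{\bar u}=1-\bar u\bar g(r)-\frac\beta4q\Psi'(r).$$
Start from $r=0$, $q=A$ and $\bar u=V(p)$, with $A>0$ small and independent of $N$.

Since $V'(p)>0$, both $\Psi(r)$ and $r\Psi'(r)$ are comparable to $r^2$ near $0$. With $V_\pm=V(p\pm r)$, concavity also gives, for small $r$,
$$\bar g(r)=\frac2{V_++V_-}+\frac{(V_+-V_-)^2}{2V_+V_-(V_++V_-)}\ge g(p)+cr^2.\tag{6.3}$$

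As long as $|r|+|q|$ is small, $\bar u$ stays in $[V(p)/2,2V(p)]$, because $\dot{\bar u}$ points inward at both endpoints. Moreover $|\dot{\bar u}|\le C$. The energy $\mathcal E=q^2/2+\bar u\Psi(r)$ satisfies
$$\dot{\mathcal E}=-\bar g(r)q^2/\varepsilon+\dot{\bar u}\,\Psi(r),\qquad\text{so}\qquad|\dot{\mathcal E}|\le C\mathcal E,$$
with $C$ independent of $N$. For small $A$, continuation shows that the solution exists on $[0,T]$ and is admissible. It also shows that $r^2+q^2$ remains comparable to $A^2$, uniformly in $N$.

Next,
$$\sqrt{\varepsilon h}\,\frac d{dt}(rq)=q^2-\bar u\,r\Psi'(r)-\beta\bar g(r)rq.$$
Hence $q^2-\bar ur\Psi'(r)\overset{*}{\rightharpoonup}0$ in $L^\infty(0,T)$. Together with the lower bound on $r^2+q^2$, this shows that every weak\* limit of $r^2$ is bounded below by a positive constant.

Along a subsequence, $\bar u$ converges uniformly to some $u(t)\ge V(p)/2$. Each pair of consecutive cells has length $2ph$. So the limit density is $1/p$ on an interval of length $p$ moving at speed $u$, and $e_1=\rho u$. Strong convergence is impossible, because
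$$\liminf_N\iint\rho^N\,|\rho^N-1/p|^2\ge c\,\liminf_N\int_0^Tr^2\,dt>0.$$

Finally, the average of $v_i/\vartheta(\rho_i)$ over a pair of consecutive vehicles is $\bar u\bar g(r)+O(\beta)$. Thus $\lambda=\rho u\,g_\infty(t)$, where $g_\infty$ is a weak\* limit of $\bar g(r)$. By (6.3), $g_\infty\ge g(p)+c'$ for some $c'>0$. Therefore $\lambda\ge e_1/\vartheta(\rho)+c_1\rho$ for some $c_1>0$. ∎
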